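\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Finite-Temperature Roughness of the Disordered Substrate in $d=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a discrete Gaussian surface on a disordered substrate is at no temperature rougher than its ground state, once the free-field thermal fluctuations are subtracted. The inequality holds for every linear function of the heights and every sample size. For an $L\times L$ sample it bounds the mean squared width by $\ln^2(L)/16\pi^2+O((1+T)\ln L)$ at all temperatures $T$. The coefficient is exact at $T=0$, and at small $T>0$ it is attained on lengths up to $[T\ln(1/T)]^{-1/2}$. The proof rests on a positivity property of the free energy of two dislocations of equal sign.
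\end{abstract}

\maketitle

A crystalline surface on a disordered substrate (DS) and a planar array of pinned flux lines are the standard examples of a periodic elastic medium in two dimensions. Both are expected to freeze into a glass below a temperature $T_g$. The signature of this glass is super-roughness: the squared width of a sample of side $L$ should grow as $\ln^2 L$, faster than the $\ln L$ of a free field. Much of the evidence comes from $T=0$, where individual samples can be solved exactly. Carrying it over to $T>0$ has required assumptions about the renormalization group (RG) flow.

Our purpose is to connect $T=0$ with $T>0$ by an exact inequality, and to deduce from it a $\ln^2 L$ bound, with an explicit coefficient, that holds throughout the glassy phase.

The RG treatment of the random-phase sine-Gordon model \cite{RG} gives a structure factor $S(k)\simeq (A/2\pi)k^{-2}\ln(1/k)$ and a squared width $(A/8\pi^2)\ln^2L$. Variational calculations gave only $\ln L$ \cite{variational}. The amplitude is known as an expansion near the transition, $A=2\tau^2-2\tau^3+O(\tau^4)$ with $\tau=1-T/T_g$ \cite{Perret}, which does not control low temperatures.

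Numerically, Zeng, Middleton and Shapir \cite{ZMS} found $\ln^2 L$ growth in the ground states of two lattice models and argued that it should persist up to $T_g$. Later ground-state studies \cite{groundstates} and finite-temperature sampling of dimers \cite{Perret} support this picture. Rigorous results are much weaker. Garban and Sep\'ulveda \cite{GS} proved a $\ln L$ lower bound at high temperature. Dembin, Elboim, Hadas and Peled \cite{DEHP} bounded the ground-state heights of harmonic surfaces in periodic random potentials by $O(L^{1/2})$. We know of no earlier polylogarithmic upper bound for the DS model at low $T>0$.

We show below that the disorder-induced fluctuations of the discrete Gaussian DS model are largest at $T=0$. In RG language, $A\le 1/2$ at every temperature. We also bound the loss caused by heating, which shows that $1/2$ is the best constant valid for all $T$. We do not obtain a $\ln^2L$ lower bound for $L\to\infty$ at fixed $T>0$.

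The model has heights $h_i$ on the sites $i\in\{0,\dots,L\}^2$, $L\ge2$, with $h_i=0$ on the boundary. On each of the $N=(L-1)^2$ interior sites, $h_i-d_i$ is an integer, where the offsets $d_i$ are independent and uniform on $(-1/2,1/2]$. With temperature measured in units of the stiffness, the Hamiltonian is
\begin{equation}
H=\frac12\sum_{\langle ij\rangle}(h_i-h_j)^2 .
\label{H}
\end{equation}
Angular brackets denote the thermal average, or the ground-state value at $T=0$. An overline denotes the disorder average, and $\{\cdot\}$ the average over interior sites. The symbols $C$ and $O(\cdot)$ refer to absolute constants unless stated otherwise.

Every linear function of the heights can be written as
\begin{equation}
X_a=\sum_{\langle ij\rangle}(a_i-a_j)(h_i-h_j),
\end{equation}
with a real test function $a$ that vanishes on the boundary. Let $\|\nabla a\|_1$ and $\|\nabla a\|_2$ be the $\ell^1$ and $\ell^2$ norms of its bond differences. The statistical tilt symmetry \cite{STS}, recalled below, gives
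\begin{equation}
\overline{\langle X_a^2\rangle}=V_T(a)+T\|\nabla a\|_2^2,
\qquad V_T(a)\equiv\overline{\langle X_a\rangle^2}.
\label{split}
\end{equation}
The last term is the variance of a free field, so any super-roughness resides in $V_T$. Our main result is that, for every $L$, every $a$ and every $T>0$,
\begin{equation}
V_T(a)\le V_0(a).
\label{upper}
\end{equation}
In the other direction, for $0<T\le1/2$,
\begin{equation}
\sqrt{V_T(a)}\ge\sqrt{V_0(a)}-C\,\frac{\|\nabla a\|_1}{\ell_T},
\qquad \ell_T\equiv[T\ln(1/T)]^{-1/2}.
\label{lower}
\end{equation}
The proof yields a formula for $V_0$. Evaluating it, we find that the width $W^2=\langle\{h^2\}-\{h\}^2\rangle$ obeys
\begin{equation}
\overline{W^2}\le\frac{\ln^2L}{16\pi^2}+C(1+T)\ln L
\qquad\mbox{for all }T\ge0 .
\label{width}
\end{equation}

We use the familiar representation of a surface as a flow. Let $\Gamma$ be the $L\times L$ grid of plaquette centers, with each edge oriented and regarded as an interval of unit length. The flow $j_e$ on an edge is the height on its left minus the height on its right. This maps real heights bijectively onto circulations (divergence-free flows), and integer heights onto the lattice $\Lambda$ of integer circulations. Let $\alpha$ and $\theta$ be the images of $d$ and $a$. With the inner product $(j,j')=\int_\Gamma jj'$ we have $H=(j,j)/2$ and $X_a=(\theta,j)$, and the free energy is
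\begin{equation}
F(\alpha)=-T\ln\sum_{j\in\alpha+\Lambda}e^{-(j,j)/2T}.
\end{equation}
It is smooth and $\Lambda$-periodic. Since $\alpha$ is uniform modulo $\Lambda$, disorder averages are unchanged when $\alpha$ is shifted by a fixed circulation.

Let $P$ be the orthogonal projection onto circulations, and $\eta_e$ the projection of a unit flow on the single edge $e$. Then $\sum_e\theta_e\eta_e=\theta$ and $(\eta_e,\eta_e)\le1$. Writing $\partial_e$ for the derivative along $\eta_e$,
\begin{equation}
\partial_eF=\langle j_e\rangle,\qquad
\partial_e\partial_{e'}F=(\eta_e,\eta_{e'})-\chi_{ee'},
\label{hessian}
\end{equation}
where $T\chi$ is the thermal covariance matrix of $j$. Derivatives of a periodic function average to zero, so $\overline{\chi_{ee'}}=(\eta_e,\eta_{e'})$, which is Eq.~(\ref{split}). Because $\chi$ is positive semidefinite, we also have $\overline{|\chi_{ee'}|}\le1$.

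The model contains no dislocations, but we introduce two as probes, and we allow them to sit anywhere along the edges. Fix a vertex $o$. For $z\in\Gamma$, let $\gamma_z$ be the unit flow along a path from $o$ to $z$, and set
\begin{equation}
u_z=P\gamma_z,\qquad g(z,z')=(\gamma_z-u_z,\gamma_{z'}-u_{z'}).
\end{equation}
Neither $g$ nor $u_z$ modulo $\Lambda$ depends on the path. The map $z\mapsto u_z$ is the Abel--Jacobi map of $\Gamma$ \cite{BF}; when $z$ moves along $e$ at unit speed, $u_z$ has velocity $\eta_e$. The flow $\gamma_z-u_z$ is the unit electrical current from $o$ to $z$, and $g$ is the Green function grounded at $o$. Thus $g(\cdot,z')$ is affine on each edge, apart from a kink at $z'$, and
\begin{equation}
|\partial_zg|\le1,\qquad
\partial_z\partial_{z'}g=\delta(z-z')-(\eta_e,\eta_{e'})
\quad (z\in e,\ z'\in e').
\label{green}
\end{equation}
The partition function with unit dislocations at $z$ and $z'$, compensated at $o$, is
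\begin{equation}
Z_{zz'}=\sum_{j\in\alpha+\gamma_z+\gamma_{z'}+\Lambda}e^{-(j,j)/2T}.
\end{equation}
Splitting $j$ into $Pj$ and its orthogonal complement gives $-T\ln Z_{zz'}=K(z,z')+\frac12g(z,z)+\frac12g(z',z')$, where
\begin{equation}
K(z,z')=g(z,z')+F(\alpha+u_z+u_{z'}).
\label{K}
\end{equation}
The dislocations thus have a Coulomb interaction, and their only other effect is to shift the substrate.

We first show that $K$ is positive semidefinite in every sample, up to terms depending on only one argument. Divide each edge into $m$ equal segments and call their endpoints nodes. We claim that for any node $y$ and any real numbers $\xi_v$ on the nodes,
\begin{equation}
\Bigl(\sum_v\xi_vZ_{vy}\Bigr)^2\ge Z_{yy}\sum_{v,w}\xi_v\xi_wZ_{vw}.
\label{lorentz}
\end{equation}
To prove this we write $Z$ as a limit of permanents. This way of counting flows goes back to Schrijver \cite{Schrijver}, and inequalities of the form (\ref{lorentz}) are central to the theory of Lorentzian polynomials \cite{Lorentzian}.

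A segment $\ve$ from $v$ to $w$ that carries flow $\alpha_\ve+n$ has weight proportional to $q^{n^2}\lambda_\ve^n$, with $q=e^{-1/(2mT)}$ and $\lambda_\ve=q^{2\alpha_\ve}$. Attach a variable $x_v$ to each node. The finite form of Jacobi's triple product reads
\begin{equation}
\prod_{i=1}^R(x_v+q^{2i-1}\lambda_\ve x_w)(x_w+q^{2i-1}\lambda_\ve^{-1}x_v)
=(x_vx_w)^R\sum_{|n|\le R}\binom{2R}{R+n}_{q^2}q^{n^2}\lambda_\ve^n\Bigl(\frac{x_w}{x_v}\Bigr)^n .
\label{jacobi}
\end{equation}
The Gaussian binomial coefficients here are bounded by $\prod_{i\ge1}(1-q^{2i})^{-1}$ and tend to it as $R\to\infty$. Let $\mathcal P$ be the product of (\ref{jacobi}) over all segments, and put $b_z=R\deg z-2\delta_{zo}$ at each node $z$. The coefficient $Z^R_{vw}$ of $x_vx_w\prod_zx_z^{b_z}$ in $\mathcal P$ is a sum over the integer flows with the divergence of $\gamma_v+\gamma_w$. By dominated convergence it tends to $Z_{vw}$, times a positive factor independent of $v$ and $w$.

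The polynomial $\mathcal P$ is a product of linear forms with nonnegative coefficients. Let ${\bf f}_z$ be the column vector listing the coefficients of $x_z$ in these forms. Differentiating $\mathcal P$ gives
\begin{equation}
\per({\bf f}_v,{\bf f}_w,\dots)=(b_v+1)(b_w+1+\delta_{vw})\,Z^R_{vw}\prod_zb_z!\,,
\end{equation}
where the dots stand for $b_z$ copies of each ${\bf f}_z$. Alexandrov's inequality for permanents \cite{Alexandrov} states that
\begin{equation}
\per({\bf r},{\bf s},\dots)^2\ge\per({\bf r},{\bf r},\dots)\,\per({\bf s},{\bf s},\dots)
\end{equation}
for any real column ${\bf r}$, provided that ${\bf s}$ and the remaining columns are nonnegative. Take ${\bf r}=\sum_v\xi_v{\bf f}_v/(b_v+1)$ and ${\bf s}={\bf f}_y/(b_y+1)$, and let $R\to\infty$. Since $(b_v+2)/(b_v+1)\to1$, Eq.~(\ref{lorentz}) follows.

We need two known consequences of an inequality of this type \cite{Bapat,HHSW}. Equation~(\ref{lorentz}) says that $1-Z_{vw}Z_{yy}/(Z_{vy}Z_{wy})$ is a Gram matrix $\psi_v\cdot\psi_w$. Its diagonal shows that $|\psi_v|<1$. Hence
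\begin{equation}
K(v,w)-K(v,y)-K(w,y)+K(y,y)=T\sum_{n\ge1}\frac{(\psi_v\cdot\psi_w)^n}{n},
\label{psd}
\end{equation}
which is positive semidefinite by the Schur product theorem. Also,
\[
2(1-\psi_v\cdot\psi_w)=|\psi_v-\psi_w|^2+(1-|\psi_v|^2)+(1-|\psi_w|^2),
\]
so $(1-\psi_v\cdot\psi_w)^{1/2}$ obeys the triangle inequality. Taking $y$ as the fourth point, we obtain for any four nodes, not necessarily distinct,
\begin{equation}
\sqrt{Z_{12}Z_{34}}\le\sqrt{Z_{13}Z_{24}}+\sqrt{Z_{14}Z_{23}}.
\label{ptolemy}
\end{equation}

The central step is an identity that turns Eq.~(\ref{psd}) into a bound on the heights. For a function on the nodes, let $D$ give its increment along each segment and $E$ its mean over the two ends. Let $\Theta$ be the diagonal matrix of the flows $\theta_\ve$, and put $M=E^\top\Theta D$. A segment from $v$ to $w$ contributes $\theta_\ve/2$ to $M_{vw}$ and $-\theta_\ve/2$ to $M_{wv}$. The diagonal of $M$ vanishes because $\theta$ is divergence-free. Thus $M$ is antisymmetric, and it annihilates constants. For a symmetric kernel $K$ on the nodes, define
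\begin{equation}
\Q_m[K]=\tr(KMKM^\top)
=\sum_{\ve,\ve'}\theta_\ve\theta_{\ve'}(EKE^\top)_{\ve\ve'}(DKD^\top)_{\ve\ve'}.
\label{Qm}
\end{equation}
Terms of $K$ that depend on only one argument drop out. For positive semidefinite $K$, the trace is the squared Hilbert--Schmidt norm of $K^{1/2}MK^{1/2}$. Therefore the kernel (\ref{K}) has $\Q_m[K]\ge0$ in every sample.

Now insert Eq.~(\ref{K}) in the trace and average over the disorder. The cross terms vanish, since $\overline{F(\alpha+u_v+u_w)}$ is a constant. The term quadratic in $F$ is
\[
\sum_{v,w,v',w'}M_{vw}M_{v'w'}\,\overline{F(\alpha+u_v+u_{v'})\,F(\alpha+u_w+u_{w'})}.
\]
In each summand shift $\alpha$ by $-u_{v'}-u_w$. The product becomes $F(\alpha+u_v-u_w)F(\alpha+u_{w'}-u_{v'})$, and the sums over $v,w$ and over $v',w'$ separate. By the antisymmetry of $M$ they equal $-Y_m$ and $+Y_m$, where
\begin{equation}
Y_m=\sum_{v,w}M_{vw}F(\alpha+u_w-u_v)
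=\sum_e\theta_e\,\frac m2\bigl[F(\alpha+\eta_e/m)-F(\alpha-\eta_e/m)\bigr].
\label{Ym}
\end{equation}
We have arrived at the sum rule
\begin{equation}
\overline{Y_m^2}+\overline{\Q_m[K]}=\Q_m[g].
\label{sumrule}
\end{equation}
Both terms on the left are nonnegative, and the right side does not depend on temperature.

As $m\to\infty$, $Y_m$ tends uniformly in $\alpha$ to $\sum_e\theta_e\partial_eF=\langle X_a\rangle$. The right side of (\ref{sumrule}) tends to
\begin{equation}
Q(a)=\iint_{\Gamma\times\Gamma}\theta(z)\theta(z')\,g\,\partial_z\partial_{z'}g\;dz\,dz',
\qquad
\bigl|\Q_m[g]-Q(a)\bigr|\le\frac2m\|\nabla a\|_2^2 .
\label{Q}
\end{equation}
To check the error bound, note that for $\ve\ne\ve'$ the function $g$ is affine in each argument on $\ve\times\ve'$, so the summand in (\ref{Qm}) equals the integral over that cell. On each of the $m$ diagonal cells of an edge, Eq.~(\ref{green}) shows that $g$ is within $1/m$ of its mean over the corners and that $|\partial_z\partial_{z'}g|$ has mass at most $2/m$. We conclude that
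\begin{equation}
V_T(a)\le Q(a)\qquad\mbox{for all }T>0 .
\label{VQ}
\end{equation}

Next we show that the term discarded from (\ref{sumrule}) is small at low temperature. Let $T\le1/2$ and choose $m=\lceil1/T\rceil$, so that $1\le mT\le2$. Put $\mu=DKD^\top$. For segments $\ve\subset e$ and $\ve'\subset e'$, Eqs.~(\ref{hessian}) and (\ref{green}) give
\begin{equation}
\mu_{\ve\ve'}=\frac{\delta_{\ve\ve'}}m-\int_\ve\!\int_{\ve'}\chi_{ee'}(\alpha+u_z+u_{z'})\,dz\,dz',
\qquad
\sum_{\ve\subset e,\,\ve'\subset e'}\overline{|\mu_{\ve\ve'}|}\le2 .
\label{mu}
\end{equation}
In $\Q_m$ and $\mu$ we may replace $K(v,w)$ by $-T\ln c_{vw}$, where $c_{vw}=Z_{vw}/\sqrt{Z_{vv}Z_{ww}}$. By (\ref{lorentz}), $c_{vw}\ge1$. For the two ends of a segment, $2T\ln c_{vw}=\mu_{\ve\ve}\le1/m$, so $c_{vw}\le e^{1/2}$. The matrix $c$ also obeys (\ref{ptolemy}), and repeating a point there gives $c_{12}\le4c_{13}c_{32}$.

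Consider segments with ends $v,w$ and $v',w'$. By the last two bounds, the four numbers $c_{vv'},c_{vw'},c_{wv'},c_{ww'}$ lie between their minimum $c_*$ and $16e\,c_*$. By (\ref{ptolemy}), $\sqrt{c_{vv'}c_{ww'}}$ and $\sqrt{c_{vw'}c_{wv'}}$ differ by at most $e^{1/2}$, and each is at least $c_*$. Hence
\begin{equation}
\nu\equiv\frac{|\mu_{\ve\ve'}|}T=\Bigl|\ln\frac{c_{vv'}c_{ww'}}{c_{vw'}c_{wv'}}\Bigr|\le\frac4{c_*}.
\end{equation}
The corresponding summand of (\ref{Qm}) is therefore at most $|\theta_e\theta_{e'}|\,T^2\nu\ln(200/\nu)$ in absolute value. The function $\nu\ln(200/\nu)$ is concave and increasing on $[0,4]$. By (\ref{mu}), the mean of $\nu$ over the disorder and over the $m^2$ pairs of segments in $e\times e'$ is at most $2T$. Jensen's inequality then gives
\begin{equation}
\overline{\Q_m[K]}\le8T\ln(100/T)\,\|\nabla a\|_1^2 .
\label{deficit}
\end{equation}

It remains to compare $Y_m$ with $\langle X_a\rangle$ at this finite $m$. By (\ref{psd}), $\mu_{\ve\ve}\ge0$ for every subdivision and every $\alpha$. For an undivided edge, Eq.~(\ref{mu}) turns this into
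\[
\int_{-1}^1(1-|t|)\,\chi_{ee}(\alpha+t\eta_e)\,dt\le1 .
\]
So for $|s|\le1/m\le1/2$ the integral $I=\int_0^s\chi_{ee}(\alpha+t\eta_e)\,dt$ satisfies $|I|\le2$, as well as $\overline{|I|}\le|s|$. By (\ref{hessian}), $\partial_eF(\alpha+s\eta_e)-\partial_eF(\alpha)=\overline I-I$, whose mean square is then at most $2|s|\le2T$. Averaging over $s$ and summing over $e$ in (\ref{Ym}) with Minkowski's inequality gives
\begin{equation}
\overline{(Y_m-\langle X_a\rangle)^2}\le2T\|\nabla a\|_1^2 .
\label{compare}
\end{equation}

Equations~(\ref{sumrule}), (\ref{Q}), (\ref{deficit}) and (\ref{compare}) together give
\[
\sqrt{V_T(a)}\ge\sqrt{Q(a)}-C\|\nabla a\|_1/\ell_T .
\]
Now let $T\to0$ at fixed $L$. The ground state is unique unless $\alpha$ lies on one of countably many hyperplanes, and $\langle X_a\rangle$ stays uniformly bounded, so $V_T\to V_0$. Together with (\ref{VQ}), this shows that $V_0(a)=Q(a)$, and Eqs.~(\ref{upper}) and (\ref{lower}) are proved.

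The argument used only the flow representation, so both inequalities hold on any finite connected planar graph with one pinned vertex. They apply in particular to free boundaries and to the triangular lattice. The trace of the quadratic form $V_0$, which is twice the mean ground-state energy, was computed earlier by de Jong and Shokrieh \cite{dJS} as the second moment of the Voronoi cell of $\Lambda$.

To obtain the structure factor we evaluate $Q$ on the normalized modes
\[
a_i=\frac2L\sin(k_1i_1)\sin(k_2i_2),\qquad k=\frac{\pi n}L,\quad 1\le n_1,n_2\le L-1 .
\]
Let $\hat h(k)=\sum_ia_ih_i$, $S(k)=\overline{\langle\hat h(k)^2\rangle}$ and $\omega(k)=4\sin^2(k_1/2)+4\sin^2(k_2/2)$. Then $X_a=\omega(k)\hat h(k)$ and $\|\nabla a\|_2^2=\omega(k)$. By (\ref{Q}) it suffices to compute $\Q_1[g]$, with an error of at most $2\omega(k)$.

Extend $a$ by the same formula to a torus of side $2L$, and let $\sigma_1,\sigma_2$ be the reflections in the axes. Functions on the vertices of $\Gamma$ correspond to functions on the dual torus that are even under both reflections. On this subspace the torus Laplacian and the torus matrix $\tilde M$ act as the Laplacian of $\Gamma$ and as $M$. Let $\tilde g$ be the pseudo-inverse of the torus Laplacian and $B=\tilde g^{1/2}\tilde M\tilde g^{1/2}$. Grounding changes a Green function only by terms depending on one argument, so
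\begin{equation}
\Q_1[g]=\tfrac14\tr\bigl[(1+\sigma_1)(1+\sigma_2)B^\top B\bigr].
\label{images}
\end{equation}
If $a$ is replaced by a plane wave of wavevector $k$, then $\tilde M$ sends the plane wave $p$ to the plane wave $p+k$ with amplitude
\begin{equation}
\beta_k(p)=2\sin\tfrac{k_1}2\,\sin\bigl(p_2+\tfrac{k_2}2\bigr)-2\sin\tfrac{k_2}2\,\sin\bigl(p_1+\tfrac{k_1}2\bigr).
\end{equation}
Put $\rho_k(p)=\beta_k(p)^2/[\omega(p)\omega(p+k)]$, with $\rho_k=0$ at $p=0$ and $p=-k$. The function $\beta_k$ vanishes at these two points and has gradient $O(|k|)$. With $p\in[-\pi,\pi)^2$, it follows that
\begin{equation}
\rho_k(p)\le\frac{C|k|^2}{(|k|+|p|)^2}.
\label{rhobound}
\end{equation}
For $|p|>2|k|$, Taylor expansion gives
\begin{equation}
\rho_k(p)=\frac{(k_1p_2-k_2p_1)^2}{|p|^4}+O\Bigl(|k|^2+\frac{|k|^3}{|p|^3}\Bigr).
\label{rhoexp}
\end{equation}

The sine mode is a sum of the four plane waves $(\pm k_1,\pm k_2)$ with coefficients $\pm1/(2L)$. The term of (\ref{images}) without reflections is therefore $(2L)^{-2}\sum_p\rho_k(p)$. By (\ref{rhobound}), the region $|p|\le2|k|$ contributes $O(|k|^2)$, and so does the remainder in (\ref{rhoexp}). Since $|k|\ge\pi/L$, replacing the sum of the leading term by an integral also costs $O(|k|^2)$. That integral is $(|k|^2/4\pi)\ln(1/|k|)+O(|k|^2)$.

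In a term of (\ref{images}) that reflects the first coordinate, a momentum $p$ contributes only if $2p_1\in\{0,\pm2k_1\}$ modulo $2\pi$, and likewise for the second coordinate. This confines $p$ to at most six lines. By (\ref{rhobound}) such a term is $O(|k|/L)=O(|k|^2)$. Collecting these estimates,
\begin{equation}
V_0(a)=\omega(k)\Bigl[\frac1{4\pi}\ln\frac1{|k|}+O(1)\Bigr].
\label{V0}
\end{equation}
With Eqs.~(\ref{split}) and (\ref{upper}) we obtain, for every $L$, $k$ and $T$,
\begin{equation}
\omega(k)\,S(k)\le\frac1{4\pi}\ln\frac1{|k|}+T+C .
\label{S}
\end{equation}
The width obeys $\overline{W^2}\le N^{-1}\sum_kS(k)$. Using $1/\omega(k)=|k|^{-2}+O(1)$ and
\[
\sum_n\frac{\ln(L/|n|)}{|n|^2}=\frac\pi4\ln^2L+O(\ln L),
\]
we arrive at Eq.~(\ref{width}).

For a matching lower bound on the width we must subtract the mean height. The coefficient of $\hat h(k)$ in $\{h\}$ is $O(1/(Ln_1n_2))$. For $T\le1$, Eq.~(\ref{S}) and Minkowski's inequality bound the root mean square of $\{h\}$ by $C\sqrt{\ln L}\,\sum_n(n_1n_2|n|)^{-1}=O(\sqrt{\ln L})$. Each mode has $\|\nabla a\|_1\le CL\sqrt{\omega(k)}$. Equations~(\ref{lower}) and (\ref{V0}) thus give
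\begin{equation}
\overline{W^2}=\frac{\ln^2L}{16\pi^2}+O(\ln^{3/2}L)
\qquad\mbox{for }0<T\le\tfrac12,\ L\le\ell_T .
\label{twosided}
\end{equation}
At $T=0$ the same formula holds for all $L$, with error $O(\ln L)$.

The constant in Eq.~(\ref{lower}) does not depend on the volume, so the super-rough scaling survives at $T>0$ inside an arbitrarily large sample. Fix a smooth, compactly supported function $\phi$, and let $a_i=\phi((i-i_0)/r)$ with $i_0$ a central site. As $L\to\infty$, the mixed differences of $g$ near $i_0$ tend to those of the infinite lattice. Thus $\Q_1[g]$ tends to the Brillouin-zone average of $|\hat a(k)|^2\rho_k(p)$ over $k$ and $p$, where $\hat a$ is the Fourier transform of $a$. We have $|\hat a(k)|=O(r^2(1+r|k|)^{-3})$ and $\|\nabla a\|_1=O(r)$. Equations~(\ref{upper}), (\ref{lower}), (\ref{rhobound}) and (\ref{rhoexp}) then give
\begin{equation}
V_T(a)=\frac{\ln r}{4\pi}\,\|\nabla a\|_2^2+O(\sqrt{\ln r})
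\qquad\mbox{for }0<T\le\tfrac12,\ 2\le r\le\ell_T ,
\end{equation}
for all sufficiently large $L$, with constants depending only on $\phi$. For a logarithmically rough surface this quantity would stay bounded as $r$ grows.

In conclusion, the sum rule (\ref{sumrule}) and the positivity of the two-dislocation kernel show that the ground state bounds the disorder-induced fluctuations of the DS model at every temperature and every wavevector. The roughness exponent is therefore zero throughout the glassy phase, and the super-rough amplitude satisfies $A\le1/2$, with equality at $T=0$. The corresponding coefficient of the width, $1/16\pi^2=0.00633\ldots$, is close to the value $0.0064$ fitted in Ref.~\cite{ZMS}. That fit was made for the step energy $|h_i-h_j|$; our proof needs the quadratic energy (\ref{H}) and covers neither that model nor the dimer model of Ref.~\cite{ZMS}. The lower bound at fixed $T>0$ beyond the length $\ell_T$ remains open. By the sum rule, it would follow if $\lim_m\overline{\Q_m[K]}$ were at most a fixed fraction, less than one, of $Q(a)$ at long wavelengths.

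\end{document}
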